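# Near-Optimal Communication for Distributed Convex Learning with I.I.D. Data, without Hessian Similarity

Claude

*Autonomous unpublished manuscript*

## Abstract

Hessian similarity is the usual way to express that machines draw their data from one source. We work with the sampling assumption directly and obtain polynomially better rates. Let $M$ machines each hold $n$ randomly allocated convex $L$-smooth losses with a $\mu$-strongly convex average, and put $\kappa=L/\mu$. We reduce this problem to problems whose smoothness constant is about $L/n$. Up to subpolynomial factors, the resulting method needs $1+\sqrt{\kappa/n}$ rounds. Within these rounds it achieves communication time $1+\sqrt{\kappa/(nM)}$ with compression, or $M+\sqrt{M\kappa/n}$ client contacts with sampling. The losses need not be quadratic, no data are moved, and $\kappa$ is unrestricted. We prove that the round and contact bounds are nearly optimal on i.i.d. data among all protocols, even those with unlimited local computation and superpolynomially long messages. For Lipschitz stochastic convex optimization, we show that $\tilde\Theta(\sqrt M)$ rounds are necessary and sufficient to match the centralized statistical rate up to logarithms.

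## 1 Introduction

In distributed learning a training set is spread over many machines, and communication between them often limits the speed of training. The task is

$$\min_{x\in\mathbb R^d}\Big[f(x)=\frac1M\sum_{m=1}^M f_m(x)\Big],\qquad f_m(x)=\frac1n\sum_{j=1}^n\ell(x,z_j^m).\tag{1}$$

Machine 1 is the server and the others are clients. We write $N=Mn$. Two standard tools reduce communication.

**Definition 1.** A random map $Q$ is an *unbiased compressor* with parameter $\omega$ if $\mathbb E Q(x)=x$ and $\mathbb E\|Q(x)-x\|^2\le\omega\|x\|^2$ for all $x$.

**Definition 2.** The local functions are *$\delta$-similar* if $\|\nabla^2f_m(x)-\nabla^2f(x)\|\le\delta$ for all $m$ and $x$.

Bylinkin and Beznosikov (2025) combined both tools with acceleration. Their method OLGA has communication time $\tilde O(1+M^{-1/4}\sqrt{\delta/\mu})$.

Definition 2 is motivated by data drawn from a single distribution. For non-quadratic losses this gives $\delta\sim L/\sqrt n$, and only when the Hessians concentrate uniformly. OLGA then saves a factor $N^{1/4}$ over accelerated gradient descent. Lower bounds for $\delta$-similar functions cannot tell whether more is possible, because their hard instances do not arise from sampling (Arjevani and Shamir 2015). This leaves two questions:

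1. *How much communication do i.i.d. data save for general convex losses?*
2. *Can any protocol, of whatever form, save more?*

## 2 Notation

We use the three cost measures of Bylinkin and Beznosikov (2025).

1. *CC-1* is the number of rounds. In a round the server writes to some clients and they reply.
2. *CC-2* is the expected number of client contacts, summed over the rounds.
3. *CC-3* is the upload time. Clients upload in parallel, a full vector costs one unit, and a compressed vector costs the expected fraction of coordinates it keeps.

We call the $N$ storage positions *slots*, and $\ell_i$ is the loss in slot $i$. A set used as a subscript denotes an average, so $\ell_A=|A|^{-1}\sum_{i\in A}\ell_i$. The minimizer of $f$ is $x_*$. The letters $c$ and $c_0$ denote small and large positive absolute constants.

## 3 Related Works

### 3.1 Similarity and Compression

Work on similarity began with DANE (Shamir, Srebro, and Zhang 2014). Hendrikx et al. (2020) sharpened the underlying concentration bounds, with the best results for quadratics. Accelerated ExtraGradient (Kovalev et al. 2022) needs $\tilde O(\sqrt{\delta/\mu})$ rounds, and AccSVRS (Lin et al. 2023) needs $\tilde O(M+M^{3/4}\sqrt{\delta/\mu})$ contacts. Without similarity, ADIANA has CC-3 equal to $\tilde O(1+\sqrt{\kappa/M})$ (Li et al. 2020; He, Huang, and Yuan 2023).

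### 3.2 Randomly Allocated Data

The closest earlier result is DASVRG (Lee et al. 2017), which needs $\tilde O(1+\sqrt{\kappa/n})$ rounds with full participation and no compression. It loads a second, with-replacement sample onto the machines and uses each element of it once. With $O(n)$ spare storage this confines it to $\kappa=\tilde O(nM^2)$. Shamir (2016) dispenses with the second sample for least squares.

### 3.3 Lower Bounds

The multi-round bounds of Arjevani and Shamir (2015) and Lee et al. (2017) restrict the operations a machine may perform. The latter paper obtains $\tilde\Omega(\sqrt{\kappa/n})$ rounds for random partitions. Woodworth et al. (2018) treat oracle models. The statistical bounds of Braverman et al. (2016) cover all protocols, but they concern bits and do not involve conditioning. Arjevani and Shamir asked for multi-round bounds free of structural assumptions.

### 3.4 Borrowed Techniques

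Averages of Moreau envelopes appear in personalized federated learning (Dinh, Tran, and Nguyen 2020). We analyze them by algorithmic stability (Bousquet and Elisseeff 2002) and a recursive form of cross-fitting (Chernozhukov et al. 2018). Our inner solver is a variant of Katyusha (Allen-Zhu 2017), and our outer loop follows Catalyst (Lin, Mairal, and Harchaoui 2015).

Recycling randomness through random rounding goes back to Saks and Zhou (1999). Jin et al. (2025) use a closely related idea to reuse samples across proximal subproblems. Lemma 4 is a version of the pointer-jumping theorem of Viola and Wigderson (2009), and its proof follows their strategy.

## 4 Our Contributions

1. **A reduction from $L$ to about $L/n$.** Our method CREAM (CRoss-fitted Envelope Averaging Method) applies to all smooth convex losses under random allocation. It saves a factor of about $N^{1/2}$ in communication time, where OLGA saves $N^{1/4}$.
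2. **Lower bounds for all protocols on i.i.d. data.** They match CC-1 up to logarithmic factors and CC-2 up to subpolynomial factors.
3. **The statistical value of a round.** Up to logarithms, $R$ rounds turn $n$ samples per machine into an effective sample of size $n\min\{R^2,M\}$ for Lipschitz losses. No protocol does better.

| Method | CC-1 | CC-2 | CC-3 | Requires |
|---|---|---|---|---|
| ADIANA, $\omega=\sqrt M$ | $1$ | $M$ | $M^{-1/2}$ | no relation between the data |
| Acc. ExtraGradient | $n^{-1/4}$ | $Mn^{-1/4}$ | $n^{-1/4}$ | $\delta\sim L/\sqrt n$ |
| AccSVRS | $M^{3/4}n^{-1/4}$ | $M^{3/4}n^{-1/4}$ | $M^{3/4}n^{-1/4}$ | $\delta\sim L/\sqrt n$ |
| OLGA, $\omega=\sqrt M$ | $M^{1/4}n^{-1/4}$ | $M^{5/4}n^{-1/4}$ | $N^{-1/4}$ | $\delta\sim L/\sqrt n$ |
| DASVRG | $n^{-1/2}$ | $Mn^{-1/2}$ | $n^{-1/2}$ | second sample, limited $\kappa$ |
| **CREAM**, compression | $n^{-1/2}$ | $Mn^{-1/2}$ | $N^{-1/2}$ | random allocation |
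| **CREAM**, sampling | $n^{-1/2}$ | $M^{1/2}n^{-1/2}$ | $n^{-1/2}$ | random allocation |
| **Lower bound** | $n^{-1/2}$ | $M^{1/2}n^{-1/2}$ | not proved | i.i.d. data |

*Table 1: The coefficient of $\sqrt\kappa$ in each cost. Logarithmic factors, and the subpolynomial factor of CREAM, are omitted.*

## 5 Problem Formulation and Assumptions

**Assumption 1.** Each loss is convex and $L$-smooth, $f$ is $\mu$-strongly convex, and $\|x_*\|\le D$.

**Assumption 2.** A fixed list of $N$ losses is placed in the slots in uniformly random order.

I.i.d. data satisfy Assumption 2 after conditioning on the unordered sample. We assume nothing about Hessians. As in the analysis of OLGA, our upper bounds use exact real arithmetic and exact local minimization.

## 6 Dividing the Smoothness by $n$ via CREAM

A *fold* is a set of slots $B=B_1\cup\dots\cup B_M$, where $B_m$ consists of $b$ slots of machine $m$. The positive parameters $q,\gamma,\lambda$ always satisfy

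$$q\le\frac1{100},\qquad \gamma\ge\frac{L}{qb},\qquad \frac\gamma M\le\lambda\le\gamma,\qquad q\lambda\le L.\tag{2}$$

We first need a solver for unrelated local functions. Put $u=\lceil\sqrt{\gamma/\lambda}\,\rceil$, $\tau=1/(2u)$ and $\chi=\min\{1,4u/M\}$.

In the *compression* version, $Q$ keeps each coordinate with probability $\chi$. In the *sampling* version, $Q$ keeps the whole vector with probability $\chi$, and only the selected clients are contacted. Kept entries are divided by $\chi$. All coins are independent and known to the server.

> **Algorithm 1.** Input: $h=\frac1M\sum_m h_m$ and a point $w$.
>
> Repeat the following epoch $\big\lceil\log_{4/3}\frac{16\gamma(L+\lambda)}{q\lambda^2}\big\rceil$ times, then return $w$.
> 1. Collect $\nabla h(w)$ and set $v_0=z_0=w$.
> 2. For $j=0,\dots,6u-1$, compute
> $$x_j=\tau z_j+\tau w+(1-2\tau)v_j,\qquad g_j=\nabla h(w)+\tfrac1M\textstyle\sum_m Q\big(\nabla h_m(x_j)-\nabla h_m(w)\big),$$
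> $$v_{j+1}=x_j-g_j/\gamma,\qquad z_{j+1}=z_j-g_j/(\gamma\tau).$$
> 3. Replace $w$ by the mean of $v_0,\dots,v_{6u-1}$.

**Lemma 1.** *Let each $h_m$ be convex and $\gamma$-smooth, and let $h$ be $\lambda/2$-strongly convex with minimizer $x^h$. The output $w^+$ of Algorithm 1 satisfies*
$$\mathbb E\|w^+-x^h\|^2\le\frac{q\lambda}{8(L+\lambda)}\|w-x^h\|^2.$$
*An epoch takes $O(u)$ rounds. It costs $O(1)$ in CC-3 with compression and $O(M)$ in CC-2 with sampling.*

We apply this solver to Moreau envelopes of corrected local losses. The envelopes are $\gamma$-smooth by construction, so the solver needs no statistical property of its iterates.

> **Algorithm 2.** Input: a center $y$, a point $w$, a fold $B$, and vectors $s_i$ for $i\in B$.
> 1. Machine $m$ forms
> $$\psi_m(x)=\ell_{B_m}(x)+\langle s_{B_m},x\rangle+\tfrac\lambda2\|x-y\|^2,\qquad h_m(x)=\min_{x'}\big[\psi_m(x')+\tfrac\gamma2\|x'-x\|^2\big].$$
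> 2. Return the output of Algorithm 1 started at $w$.

Passing to envelopes lets each machine fit its own model. The next lemma shows that a penalty $\gamma\gg L/b$ prevents these models from overfitting. For a fixed point $\bar x$, define

$$\varphi_i(x)=\ell_i(x)-\ell_i(\bar x)-\langle\nabla\ell_i(\bar x),x-\bar x\rangle,\qquad \zeta_i=\nabla\ell_i(\bar x)+s_i+\lambda(\bar x-y).$$

**Lemma 2.** *Let $t\notin B$ be one more index, and let the pairs $(\varphi_i,\zeta_i)$, $i\in B\cup\{t\}$, be exchangeable. Suppose that $\frac\lambda2\mathbb E\|w-\bar x\|^2\le V$ and*
$$\mathbb E\|\zeta_{B'}\|^2\le\Big(\frac L{|B'|}+q\lambda\Big)V\quad\text{for all nonempty }B'\subseteq B.$$
*Then the output $w^+$ of Algorithm 2 satisfies $\mathbb E\big[\varphi_t(w^+)+\frac\lambda2\|w^+-\bar x\|^2\big]\le11qV$.*

Lemma 2 controls a point only on losses that were not used to produce it. Problem (1), however, involves every loss. We therefore compute two points from disjoint data, and evaluate each loss at a point that was not fitted to it.

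> **Algorithm 3**, $\mathrm{Prox}(y,j)$.
> 1. If $j=0$, return $(y,\varnothing)$.
> 2. Call $\mathrm{Prox}(y,j-1)$ twice, on disjoint folds, to get $(w,A)$ and $(w',A')$.
> 3. With $a=|A|/N$, collect $g=(1-a)\nabla\ell_{A^c}(w)+a\nabla\ell_A(w')$. The last term is absent if $A=\varnothing$.
> 4. Take an unused fold $B$ and set $s_i=g-(1-a)\nabla\ell_i(w)-a\nabla\ell_i(w')$.
> 5. Return the output of Algorithm 2 together with the set $A\cup A'\cup B$.

Given an accuracy $\varepsilon\le1/2$ and a failure probability $p\le1/2$, set

$$S=\lceil\log_4(1/\varepsilon)\rceil,\qquad \Lambda=\log(2d\kappa S/p),\qquad k=\lceil c_0\sqrt\Lambda\,\rceil,$$
$$b=\lfloor n/2^k\rfloor,\qquad q=2^{-k}/100,\qquad \gamma=\max\{\mu,L/(qb)\},\qquad \lambda=\max\{\mu,\gamma/M\}.$$

If $n\ge2^k$, these values satisfy (2). There are $2^k$ disjoint folds, and $\mathrm{Prox}(y,k)$ uses $2^k-1$ of them.

**Lemma 3.** *Fix $y$ and let $\bar x=\arg\min_x[f(x)+\frac\lambda2\|x-y\|^2]$. The point $w$ returned by $\mathrm{Prox}(y,k)$ satisfies*
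$$\mathbb E\|w-\bar x\|^2\le2^{-k^2}(1+L/\lambda)\|y-\bar x\|^2.$$

The point $\bar x$ does not depend on the allocation. With high probability, rounding $w$ to a randomly shifted grid gives the same result as rounding $\bar x$. All folds can then be used again.

> **Algorithm 4 (CREAM).** Set $\hat x=0$ and $T=\lceil12\sqrt{\lambda/\mu}\,\rceil$. For $s=0,\dots,S-1$:
> 1. Set $x_0=y_0=\hat x$ and $\eta=2^{-s}D/(2T^2)$.
> 2. For $j=1,\dots,T$, run $\mathrm{Prox}(y_{j-1},k)$. Let $x_j$ be the point nearest to its output in a fresh uniformly shifted copy of $(\eta/\sqrt d)\mathbb Z^d$. Set $y_j=x_j+\frac{j-1}{j+2}(x_j-x_{j-1})$.
> 3. Set $\hat x=x_T$.

**Theorem 1.** *Under Assumptions 1 and 2, if $n\ge2^k$, then CREAM returns $\hat x$ with $\|\hat x-x_*\|^2\le\varepsilon D^2$ with probability at least $1-p$.*

**Corollary 1.** *With $\Gamma=2^{O(\sqrt\Lambda)}\log(1/\varepsilon)$, both versions of CREAM have*
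$$\text{CC-1}\le\Gamma\Big(1+\sqrt{\frac\kappa n}\Big).$$
*In addition,*
$$\text{CC-2}\le\Gamma\Big(M+\sqrt{\frac{M\kappa}n}\Big)\ \text{ with sampling},\qquad \text{CC-3}\le\Gamma\Big(1+\sqrt{\frac\kappa{nM}}\Big)\ \text{ with compression}.$$

The factor $2^{O(\sqrt\Lambda)}$ grows more slowly than any power of $d\kappa S/p$. The condition $n\ge2^k$ excludes only cases in which the gain $\sqrt n$ is smaller than this factor. If only rounds matter, the overhead is polylogarithmic.

**Corollary 2.** *If $n\ge c_0\Lambda$, the guarantee of Theorem 1 is attainable in $O\big((\Lambda+\Lambda^{3/2}\sqrt{\kappa/n})\log(1/\varepsilon)\big)$ rounds.*

### Discussion

We compare leading terms and ignore subpolynomial factors.

1. **OLGA.** With $\delta\sim L/\sqrt n$, CREAM improves both CC-1 and CC-3 by $N^{1/4}$. Even with $\delta\sim L/n$ it gains $M^{1/4}$. OLGA permits nonconvex local functions, whereas we need convex losses.
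2. **AccSVRS.** With $\delta\sim L/\sqrt n$, CREAM improves CC-2 by $N^{1/4}$.
3. **DASVRG.** CREAM has the same number of rounds and saves $\sqrt M$ in CC-2 or CC-3. It needs neither a second sample nor a bound on $\kappa$.

## 7 Lower Bounds via Pointer Jumping

A *$C$-bit protocol* is any randomized protocol in which the clients' replies are self-delimiting strings of total length at most $C\ge1$. Local computation and the server's messages are unlimited. Each machine knows its own losses completely.

**Theorem 2.** *Let $M\ge3$, $\varepsilon\le(M\kappa)^{-4}$ and $d\ge c_0\varepsilon^{-2}\log(2C)$. Suppose that a $C$-bit protocol achieves $\|\hat x-x_*\|^2\le\varepsilon D^2$ with probability at least $1-10^{-4}$ whenever the losses are i.i.d. and Assumption 1 holds almost surely. Then its worst-case costs satisfy*
$$\text{CC-1}\ge\frac{c}{\log^{3/2}M}\sqrt{\frac\kappa n}\,\log\frac1\varepsilon\quad\text{if }\kappa\ge c_0n\log M,$$
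$$\text{CC-2}\ge c\sqrt{\frac{M\kappa}n}\,\log\frac1\varepsilon\quad\text{if }\kappa\ge16N.$$

For fixed $\varepsilon$, the budget $C$ may be exponential in $d$.

The usual hard instance is a chain whose odd and even links belong to different machines. Sampling destroys this separation: if both kinds of links are common, some machine receives both. We use $\log M$ kinds, so that every machine misses at least one. The inputs then overlap heavily, and we need a bound for players who see almost everything.

Take the complete $W$-ary tree of depth $K$. *Layer* $t$ is a map $\pi_t$ sending each node of depth $t-1$ to an independent uniformly random child. Let $v_0$ be the root and $v_t=\pi_t(v_{t-1})$.

**Lemma 4.** *Let $W=200K^2C$. Players $1,\dots,K$ act in order. Player $t$ sees the earlier messages and every layer except $\pi_t$. Each of the first $K-1$ players writes at most $C$ bits. Player $K$ names a set of leaves containing at most half of the children of each node. This set contains $v_K$ with probability at most $2/3$.*

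The tree is exponentially large. Appendix G embeds it in a convex problem of polynomial dimension.

## 8 The Statistical Value of a Round

Now let the samples be i.i.d., and let the goal be to minimize $F(x)=\mathbb E\,\ell(x,z)$. Assume that $F$ has a minimizer $x_\circ$ with $\|x_\circ\|\le D$. We consider two classes of convex losses:

- (i) $G$-Lipschitz losses;
- (ii) $L$-smooth losses with $\mathbb E\|\nabla\ell(x_\circ,z)\|^2\le\sigma^2$.

**Theorem 3.** *Let $M\ge3$.*

*(a) Let $n\ge2\lceil\log_2N\rceil$ and $1\le U\le\sqrt M$. In every dimension there is a method with $O(U\log^2N)$ rounds and CC-3 equal to $O(\log^2N)$ whose excess risk $\mathbb EF(\hat x)-F(x_\circ)$ is*
$$O\Big(\frac{GD\sqrt{\log N}}{U\sqrt n}\Big)\ \text{ in class (i)},\qquad O\Big(\frac{LD^2\log N}{U^2n}+\frac{\sigma D\sqrt{\log N}}{\sqrt N}\Big)\ \text{ in class (ii)}.$$

*(b) If $R\ge1$ and $d\ge c_0n(R\log M)^5\log(2C)$, every $C$-bit protocol with $R$ rounds has worst-case excess risk at least*
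$$\frac{c\,GD}{R\sqrt n\,\log^2M}\ \text{ in class (i)},\qquad \frac{c\,LD^2}{R^2n\log^3M}\ \text{ in class (ii), even with }\sigma=0.$$

A single machine holding all the data has minimax risk $\Theta(GD/\sqrt N)$ in class (i) (Nemirovski and Yudin 1983). Hence $\tilde\Theta(\sqrt M)$ rounds are necessary and sufficient to reach this rate up to logarithms. Larger local datasets do not reduce this number. Polylogarithmically many uploaded vectors per client suffice.

## 9 Conclusion

For smooth convex losses, $n$ random samples per machine act on communication like a division of $L$ by $n$. For rounds and contacts, no protocol gains substantially more.

Three questions remain open here. We do not know whether the factor $2^{O(\sqrt\Lambda)}$ in Corollary 1 can be made polylogarithmic. We prove no lower bound on CC-3. Finally, our hard losses have long descriptions, so the lower bounds do not cover linear models, where a sample can be sent as one vector.

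# Appendix

## A Auxiliary Facts

**Fact 1.** If $h$ is convex and $L$-smooth, then
$$\|\nabla h(w)-\nabla h(x)\|^2\le2L\,D_h(w,x),\qquad D_h(w,x)=h(w)-h(x)-\langle\nabla h(x),w-x\rangle.$$
If also $\min h=0$, then $\|\nabla h\|^2\le2Lh$. Smoothness and Young's inequality then give $h(x)\le2h(x')+L\|x-x'\|^2$.

**Fact 2.** For convex $\psi$, the envelope $\min_{x'}[\psi(x')+\frac\gamma2\|x'-x\|^2]$ is convex and $\gamma$-smooth, and has the same minimizers as $\psi$. Its gradient is $\gamma(x-x')$, where $x'$ attains the minimum. If $\psi$ is $\lambda$-strongly convex, the envelope is $\frac{\lambda\gamma}{\lambda+\gamma}$-strongly convex. If $\psi$ is $G$-Lipschitz, so is the envelope, and it lies between $\psi-G^2/(2\gamma)$ and $\psi$.

**Fact 3.** Draw $s$ vectors without replacement from a finite list. The variance of their mean is at most $1/s$ times the mean squared norm of the list.

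**Fact 4** (Schmidt, Le Roux, and Bach 2011, Proposition 2). Let $h$ be convex and $\lambda$-smooth with minimizer $x_*$. Let $y_0=x_0$, $x_j=y_{j-1}-\nabla h(y_{j-1})/\lambda+e_j$ and $y_j=x_j+\frac{j-1}{j+2}(x_j-x_{j-1})$. Then
$$h(x_j)-h(x_*)\le\frac{2\lambda}{(j+1)^2}\Big(\|x_0-x_*\|+2\sum_{i\le j}i\|e_i\|\Big)^2.$$

## B Proof of Lemma 1

Both compressors have $\omega=1/\chi-1\le M/(4u)$. Condition on the past of step $j$. The estimate $g_j$ is unbiased, and independence and Fact 1 give
$$\mathbb E\|g_j-\nabla h(x_j)\|^2\le\frac{2\gamma\omega}MD_h(w,x_j)\le\gamma\tau D_h(w,x_j).$$
Write $d_j=\|z_j-x^h\|^2$. Smoothness and the update of $z$ give
$$\mathbb Eh(v_{j+1})\le h(x_j)-\tfrac1\gamma\|\nabla h(x_j)\|^2+\tfrac1{2\gamma}\mathbb E\|g_j\|^2,$$
$$\tfrac{\gamma\tau^2}2(\mathbb Ed_{j+1}-d_j)=\tau\langle\nabla h(x_j),x^h-z_j\rangle+\tfrac1{2\gamma}\mathbb E\|g_j\|^2.$$
Add these and substitute $\tau z_j=x_j-\tau w-(1-2\tau)v_j$. The right-hand side is at most
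$$h(x_j)+\langle\nabla h(x_j),\tau x^h+\tau w+(1-2\tau)v_j-x_j\rangle+\tau D_h(w,x_j).$$
By convexity, this is at most $\tau h(x^h)+\tau h(w)+(1-2\tau)h(v_j)$.

Let $\delta_j=\mathbb Eh(v_j)-h(x^h)$, so that $\delta_0=h(w)-h(x^h)$ and $d_0\le4\delta_0/\lambda$. Summing over $j<6u$ gives
$$2\tau\sum_{j<6u}\delta_j\le\delta_0+6u\tau\delta_0+\frac{2\gamma\tau^2}\lambda\delta_0\le\frac92\delta_0.$$
Since $2\tau\cdot6u=6$, an epoch multiplies the expected gap by at most $3/4$. Converting between gaps and squared distances costs a factor $2\gamma/\lambda$, which proves the error bound.

An epoch has $6u+1$ rounds. By (2), $u^2\le4M$. Each client therefore uploads $1+6u\chi\le97$ vectors in expectation. With sampling, this number also bounds its expected contacts. ∎

## C Proof of Lemma 2

Translate so that $\bar x=0$. Up to a constant, $\psi_m(x)=\varphi_{B_m}(x)+\langle\zeta_{B_m},x\rangle+\frac\lambda2\|x\|^2$. For a tuple $\mathbf v=(v_1,\dots,v_M)$ with mean $v$, define the Euclidean norm
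$$|\mathbf v|^2=\lambda\|v\|^2+\frac{\lambda+\gamma}M\sum_m\|v_m-v\|^2.$$
Minimize jointly over the argument of $h$ and the inner variables of the envelopes. This shows that the minimizer $x$ of $h$ is the mean of the tuple $\mathbf x$ minimizing
$$\Phi(\mathbf x)=\frac1{Mb}\sum_m\sum_{i\in B_m}\big[\varphi_i(x_m)+\langle\zeta_i,x_m\rangle\big]+\frac12|\mathbf x|^2.$$

*Training error.* Put
$$\xi^2=\frac{\|\zeta_B\|^2}\lambda+\frac1{M\gamma}\sum_m\|\zeta_{B_m}\|^2.$$
The hypothesis and (2) give $\mathbb E\xi^2\le4qV$. The linear part of $\Phi$ equals $\langle\zeta_B,x\rangle+\frac1M\sum_m\langle\zeta_{B_m},x_m-x\rangle$, so its absolute value is at most $\xi|\mathbf x|$.

Use $\langle\nabla\Phi(\mathbf x),\mathbf x\rangle=0$ and $\varphi_i(x_m)\le\langle\nabla\varphi_i(x_m),x_m\rangle$ to get
$$\frac1M\sum_m\varphi_{B_m}(x_m)+|\mathbf x|^2\le\xi|\mathbf x|.$$
Thus $|\mathbf x|\le\xi$, and the first term is at most $\xi^2/4$. By exchangeability, for every $m$ and $i\in B_m$,
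$$\mathbb E\varphi_i(x_m)\le qV,\qquad \tfrac\lambda2\mathbb E\|x\|^2\le2qV.\tag{3}$$

*Stability.* Fix $i\in B_m$. Let $\mathbf x'$ be the minimizer after the pair with index $i$ is replaced by the pair with index $t$. Put $a=\nabla\varphi_i(x_m)+\zeta_i$ and $a'=\nabla\varphi_t(x'_m)+\zeta_t$.

The part common to the two objectives is 1-strongly convex in $|\cdot|$. The two optimality conditions therefore give
$$|\mathbf x-\mathbf x'|^2\le\frac1{Mb}\|a-a'\|\,\|x_m-x'_m\|.$$
By Cauchy–Schwarz and (2), every tuple satisfies $\|v_m\|^2\le(\frac1\lambda+\frac M\gamma)|\mathbf v|^2\le\frac{2qMb}L|\mathbf v|^2$. Hence
$$\|x_m-x_m'\|\le\frac{2q}L\|a-a'\|.$$
The vectors $a$ and $a'$ have the same law. Fact 1, (3) and the hypothesis with $|B'|=1$ give $\mathbb E\|a\|^2\le4LqV+4LV\le5LV$. Thus $L\,\mathbb E\|x_m-x'_m\|^2\le80q^2V\le qV$.

*Test error.* Exchangeability gives $\mathbb E\varphi_t(x'_m)=\mathbb E\varphi_i(x_m)\le qV$. By Fact 1, $\mathbb E\varphi_t(x_m)\le3qV$. Averaging over $m$ and using convexity and (3),
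$$\mathbb E\big[\varphi_t(x)+\tfrac\lambda2\|x\|^2\big]\le5qV.$$

*Inexact solution.* By Fact 2, Lemma 1 applies conditionally on the data and on $w$. Since $\mathbb E\|w-x\|^2\le8V/\lambda$, it yields $(L+\lambda)\mathbb E\|w^+-x\|^2\le qV$. Apply Fact 1 to $\varphi_t+\frac\lambda2\|\cdot\|^2$ to obtain the bound $2\cdot5qV+qV$. ∎

## D Proof of Lemma 3

We first claim that whenever Algorithm 3 returns $(w,A)$, the point $w$ is determined by the coins and the losses in the slots of $A$. This is clear at depth 0. For the inductive step, note that
$$g=\nabla f(w)+a\big(\nabla\ell_A(w')-\nabla\ell_A(w)\big),$$
and that $f$ does not depend on the allocation. Algorithm 2 uses only $y$, $w$, $w'$, $g$ and the losses in $B$. This proves the claim.

For an output $(w,A)$ at depth $j$ and a slot $t\notin A$, let
$$\Delta_j=\mathbb E\big[\varphi_t(w)+\tfrac\lambda2\|w-\bar x\|^2\big].$$
By symmetry, this depends neither on $t$ nor on which folds were used. Smoothness gives $\Delta_0\le\frac{L+\lambda}2\|y-\bar x\|^2$.

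Consider a call at depth $j\ge1$. Choose $t\notin A\cup A'\cup B$ and define $s_t$ by the formula in step 4. Given the coins and the losses in $A\cup A'$, the vectors $w,w',g$ are fixed and the remaining losses are in uniformly random order. The exchangeability required by Lemma 2 follows.

Since $\lambda(\bar x-y)=-\nabla f(\bar x)$, for $B'\subseteq B$ we have
$$\zeta_{B'}=(1-a)\big(\nabla\varphi_{A^c}-\nabla\varphi_{B'}\big)(w)+a\big(\nabla\varphi_A-\nabla\varphi_{B'}\big)(w').$$
Put $\beta^2=2L\Delta_{j-1}/|B'|$. Condition on the coins and the losses in $A$. Facts 3 and 1 show that the first difference has $L^2$ norm at most $\beta$.

If $A\ne\varnothing$, then $|A|\ge|B'|$. Condition instead on the coins and the losses in $A'$. Both $\nabla\varphi_A(w')$ and $\nabla\varphi_{B'}(w')$ are within $\beta$ of $\nabla\varphi_{(A')^c}(w')$ in $L^2$.

Altogether $\mathbb E\|\zeta_{B'}\|^2\le4\beta^2$. Lemma 2 applies with $V=8\Delta_{j-1}$ and gives $\Delta_j\le88q\Delta_{j-1}\le2^{-k}\Delta_{j-1}$. Hence $\frac\lambda2\mathbb E\|w-\bar x\|^2\le2^{-k^2}\Delta_0$ at depth $k$. ∎

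## E Proofs of Theorem 1 and Corollaries 1 and 2

**Theorem 1.** Define the *ideal run* by replacing each output of Algorithm 3 with the exact proximal point, keeping the same grid shifts. This run depends only on $f$ and the shifts, so it is independent of the allocation.

Let $h$ be the envelope of $f$ with parameter $\lambda$. It is $\lambda$-smooth and $\mu/2$-strongly convex. A stage of the ideal run is the iteration of Fact 4 for $h$, with $\|e_j\|\le\eta$.

Suppose that stage $s$ starts within $D_s=2^{-s}D$ of $x_*$. Since $2\sum_{i\le T}i\eta\le D_s$,
$$\|x_j-x_*\|\le\frac{\sqrt{32\lambda/\mu}}{j+1}D_s\le\frac{TD_s}{2(j+1)}.$$
In particular, $\|x_T-x_*\|\le D_s/2$ and $\|y_j-x_*\|\le TD_s$. By induction, the ideal run reaches the required accuracy.

At each step, run Algorithm 3 from the ideal center $y$ with the coins of that step, and call the result $w$. By Fact 2, $\|y-\bar x\|\le\|y-x_*\|\le TD_s$. A randomly shifted grid of mesh $\eta/\sqrt d$ rounds $w$ and $\bar x$ differently with probability at most
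$$\sqrt d\,\|w-\bar x\|_1/\eta\le d\|w-\bar x\|/\eta.$$
By Lemma 3 and a union bound over the $ST$ steps, this happens at some step with probability at most
$$2dST^4\sqrt{1+\kappa}\;2^{-k^2/2}.\tag{4}$$
Here $T^4=O((\kappa/q)^2)=O(4^k\kappa^2)$, so (4) is at most $p$ for large $c_0$. Outside this event, the actual and ideal runs coincide by induction. ∎

**Corollary 1.** There are fewer than $2^kST$ calls to Algorithm 2. Each needs one collection of $g$ and $O(\log(\kappa/q))=O(k^2)$ epochs. Moreover,
$$Tu=O\big(\sqrt{\gamma/\mu}\big),\qquad T=O\big(1+\sqrt{\gamma/(M\mu)}\big),\qquad \gamma/\mu\le1+200\cdot4^k\kappa/n.$$
Multiply by the costs of an epoch from Lemma 1. ∎

**Corollary 2.** Take $\lambda=\max\{\mu,c_0\Lambda L/n\}\le L$. In Algorithm 4, replace Algorithm 3 by SVRG run on the server from $y$, with components $\ell_i+\frac\lambda2\|\cdot-y\|^2$.

An SVRG epoch uses one full gradient and $O(L/\lambda)$ independent uniform components. It multiplies the expected gap by at most $8/9$ (Xiao and Zhang 2014, Theorem 1). Now $T\le13\sqrt\kappa$, so $O(\Lambda)$ epochs make the analogue of (4) at most $p$. For large $c_0$, these epochs use at most $n$ draws.

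The server simulates the draws exactly, by the coupling of Lee et al. (2017). Having opened $j$ of its slots, it reuses a uniformly chosen open slot with probability $j/N$, and otherwise opens a new one. The proof of Theorem 1 then applies, and the number of rounds is $O(ST\Lambda)$. ∎

## F Proof of Lemma 4

We may fix the players' coins. A *state* of depth $i$ is any choice of values for $\pi_1,\dots,\pi_i$ and for the first $i$ messages, consistent with the protocol or not. It determines a node $v_i$. Given $\pi_{i+1},\dots,\pi_K$, continue the protocol from this state. The state *wins* if the named set contains the resulting leaf.

Put $h=20KC$, $\delta_{K-1}=1/2$ and $\delta_{i-1}=4^{C/h}(\delta_i+h/W)$. Then
$$\delta_i\le\delta_0\le4^{1/20}\Big(\frac12+\frac1{10}\Big)<\frac23.$$
We claim that any $s$ fixed states of depth $i$ with distinct nodes all win with probability at most $\delta_i^s$. The case $i=0$, $s=1$ is the lemma.

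At depth $K-1$, each state determines the named set. The last pointers of distinct nodes are independent, so the claim holds.

Assume the claim at depth $i$. Take $s$ states of depth $i-1$ with distinct nodes, and let $P$ be the probability that all of them win. The $s$ messages that player $i$ writes in these states depend only on $\pi_{i+1},\dots,\pi_K$. Together they take at most $4^{Cs}$ values.

Draw $h$ independent copies of $\pi_i$, and extend each state by each copy and by its message. By Jensen's inequality, all $sh$ extended states win with probability at least $P^h$.

Take a union bound over the values of the $s$ messages. For fixed values and fixed copies, keep one extended state for each of the $Y$ distinct nodes reached, and apply the inductive hypothesis. This gives
$$P^h\le4^{Cs}\,\mathbb E\,\delta_i^{Y}.$$
Reveal the $sh$ pointers one at a time. Each repeats an earlier node with conditional probability at most $h/W$. Hence $\mathbb E\,\delta_i^Y\le(\delta_i+h/W)^{sh}$, and $P\le\delta_{i-1}^s$. ∎

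## G The Hard Distributions

Fix a depth $K$, a tolerance $\theta\in(0,1)$ and an integer $r\ge2$. Take the tree of Lemma 4 and group the leaves into pairs of siblings.

Assign a unit vector $e_v\in\mathbb R^{d_0}$ to each non-root node. Paired leaves receive opposite vectors. Any other two nodes of equal depth satisfy $|\langle e_v,e_{v'}\rangle|\le\theta/2$. Random sign vectors and Hoeffding's inequality show that $d_0=O(\theta^{-2}K\log W)$ suffices.

A *block* is a variable $x=(x_1,\dots,x_K)\in(\mathbb R^{d_0})^K$ together with its own random layers. Define the convex sets
$$X_t=\big\{x:\ \langle e_v,x_{t-1}\rangle-\langle e_{\pi_t(v)},x_t\rangle\le\theta\ \text{ for all }v\text{ of depth }t-1\big\},$$
where the first inner product is replaced by 1 when $t=1$. For a *type* $a\in\mathbb Z_r$, put
$$\phi_a(x)=\Big(\sum_{t\equiv a\ (\mathrm{mod}\ r)}\operatorname{dist}^2(x,X_t)\Big)^{1/2}.$$
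Sets of one type constrain disjoint coordinates, so $\phi_a$ is the distance to their intersection. Thus $\phi_a$ is convex and 1-Lipschitz, and $\phi_a^2/2$ is convex and 1-smooth. The function $\phi_a$ depends only on layers of type $a$.

We use $J$ independent blocks on disjoint coordinates. A sample receives each label (block, type) with probability $\rho$, and is otherwise *blank*. Its loss, specified below, depends on the layers only through the function $\phi_a$ of its label. A block is *hidden* if the server holds none of its samples and no client holds all $r$ of its types.

Within a block, write $\alpha_0=1$ and $\alpha_t(x)=\langle e_{v_t},x_t\rangle$. Let $H_t=\{x:\alpha_{t-1}-\alpha_t\le\theta\}$. The *box* consists of the points with $x_t\in[0,1]\,e_{v_t}$ for every $t$.

**Lemma 5.**

*(a) For every $x$,*
$$\operatorname{dist}(x,X_t)\ge\operatorname{dist}(x,H_t)\ge(\alpha_{t-1}-\alpha_t-\theta)_+/\sqrt2.$$
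*On the box, the first inequality is an equality.*

*(b) Fix the labels of all samples, and consider a hidden block. If a $C$-bit protocol has $R$ rounds and $rR<K$, then $\alpha_K(\hat x)\le0$ with probability at least $1/3$.*

*Proof.* (a) The half-space $H_t$ is one of the constraints defining $X_t$, which gives both inequalities. Projecting a point of the box onto $H_t$ moves $\alpha_{t-1}$ and $\alpha_t$ closer together, so the point stays in the box. Every other constraint of $X_t$ holds on the box, because both of its inner products have absolute value at most $\theta/2$.

(b) Fix the coins and the other blocks. Everything the server knows is then a function of the replies.

Assign players $(j-1)r+1,\dots,jr$ to round $j$. Each client lacks some type. The player whose missing layer has that type can compute the client's reply, and writes it. Player $K$ computes $\hat x$ and names the leaves $v$ with $\langle e_v,\hat x_K\rangle>0$. This set contains at most one leaf of each pair, so Lemma 4 applies. ∎

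Below we bound errors and costs on average over the layers. This bounds their worst case over fixed layers, and for fixed layers the samples are i.i.d. Rescaling gives any prescribed $D$, and unused coordinates give any larger dimension.

## H Proof of Theorem 2

A sample of type $a$ has loss $\frac L4\phi_a^2+\frac\mu2\|x\|^2$, and a blank sample has loss $\frac\mu2\|x\|^2$. The regularizer acts on all coordinates. These losses are $L$-smooth and $\mu$-strongly convex, and $f$ is separable over the blocks.

*The minimizer.* Replace each $X_t$ by $H_t$. On a block this gives the lower bound
$$\underline f(x)=\sum_t\frac{w_t}2(\alpha_{t-1}-\alpha_t-\theta)_+^2+\frac\mu2\|x\|^2,\qquad w_t\ge\frac{LN_t}{4N},$$
where $N_t$ counts the samples of this block with the type of $t$.

Removing the components orthogonal to $e_{v_t}$ and clipping each $\alpha_t$ to $[0,1]$ does not increase $\underline f$. Its minimizer therefore lies in the box. By Lemma 5(a), it also minimizes $f$. Assumption 1 thus holds with $D^2=JK$.

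Suppose that a block has $\mu/w_t\le\nu^2$ for all $t$, where $\kappa^{-1/2}\le\nu\le1$. At the minimizer put $\Sigma_t=\sum_{s\ge t}\alpha_s$. Summing the optimality conditions gives $w_t(\alpha_{t-1}-\alpha_t-\theta)_+=\mu\Sigma_t$, so
$$\alpha_{t-1}\le\alpha_t+\theta+\nu^2\Sigma_t.$$
Hence $\beta_t=\alpha_t+\nu\Sigma_t$ satisfies $\beta_{t-1}\le(1+2\nu)(\beta_t+\theta)$. Iterating,
$$1\le\beta_0\le e^{2\nu K}(2\alpha_K+K\theta).$$
Choose
$$K=\Big\lfloor\frac{\ln(1/\varepsilon)}{8\nu}\Big\rfloor,\qquad\theta=\frac{e^{-2\nu K}}{2K}.$$
Then $\alpha_K(x_*)\ge\varepsilon^{1/4}/4$.

We will take $J\le M$. Using $\ln(1/\varepsilon)\le\frac32\varepsilon^{-1/4}$, $\kappa>9$ and $M\kappa\le\varepsilon^{-1/4}$, we get $16JK<\varepsilon^{-1/2}$. Consequently,
$$\alpha_K(\hat x)\le0\ \text{ on such a block}\quad\Longrightarrow\quad\|\hat x-x_*\|^2\ge\sqrt\varepsilon/16>\varepsilon D^2.\tag{5}$$
The dimension used is $JKd_0=O(MK^5\varepsilon^{-1/2}\log(2C))=O(\varepsilon^{-2}\log(2C))$.

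*Contacts.* Take $r=2$, $J=M$, $\rho=1/(8N)$ and $\nu^2=4N/\kappa$. The assumptions give $K\ge2$.

Call a block *isolated* if its two types occur exactly once each, on different clients, and the client with the odd layers has no other non-blank sample. Call that client its *owner*. Distinct isolated blocks have distinct owners, and (5) applies to each of them. A block is isolated with probability at least
$$(M-1)(M-2)n^2\rho^2\,(1-2N\rho-2Mn\rho)\ge\frac1{576}.$$

Fix the labels, the coins and all blocks but one isolated block. Abort the protocol with output 0 just before the owner's $\lfloor K/2\rfloor$-th contact. The replies then form at most $K-1$ alternating messages. The odd-numbered messages come from clients that see no odd layer. The even-numbered ones come from the owner, which sees no even layer.

Apply Lemma 4 to the aborted protocol. With probability at least $1/3$, the original protocol either has $\alpha_K(\hat x)\le0$ or contacts the owner at least $\lfloor K/2\rfloor$ times.

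Let $Z$ be the expected number of contacts. The expected number of isolated blocks with $\alpha_K(\hat x)\le0$ is at least $M/1728-Z/\lfloor K/2\rfloor$. By (5), it is at most $10^{-4}M$. Therefore
$$Z\ge\frac{M\lfloor K/2\rfloor}{2500}\ge c\sqrt{\frac{M\kappa}n}\log\frac1\varepsilon.$$

*Rounds.* If $M$ is bounded by an absolute constant, the claim follows from $Z\le MR$. Otherwise take $J=1$, $r=\lceil\log_2M\rceil$, $\rho=1/(4nr)$ and $\nu^2=32nr/\kappa$.

The server holds a non-blank sample with probability at most $1/4$. Some client holds all types with probability at most $M(n\rho)^r\le1/16$. By Chernoff's bound, some type occurs fewer than $M/(8r)$ times with probability at most $re^{-M/(32r)}\le1/8$.

So with probability at least $1/2$, the block is hidden and (5) applies. If $rR<K$, Lemma 5(b) shows that the protocol fails with probability at least $1/6$. Hence $R\ge K/r$, which is the stated bound. ∎

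## I Proof of Theorem 3

**(a), class (ii).** Put $I=\lceil\log_2N\rceil$, $b=\lfloor n/(2I)\rfloor$, $q=1/132$ and
$$\lambda=\max\Big\{\frac L{qbU^2},\frac\sigma{D\sqrt{Mb}}\Big\},\qquad\gamma=\max\Big\{\frac L{qb},\lambda\Big\}.$$
It suffices to reach excess risk $O(\lambda D^2)$. If $q\lambda>L$, the point 0 does so. Otherwise (2) holds.

Let $P=F+\frac\lambda2\|\cdot\|^2$ have minimizer $\bar x$. Start from $w=0$ and repeat the following $I$ times. Take two unused folds $B$ and $B^*$, and replace $w$ by the output of Algorithm 2 with
$$y=0,\qquad s_i=\nabla\ell_{B^*}(w)-\nabla\ell_i(w).$$
Each call has $O(\log N)$ epochs and $u\le\lceil U\rceil$. Lemma 1 gives the stated costs.

Let $t$ index an independent sample, and let $\Delta=\mathbb EP(w)-P(\bar x)$. Then
$$\Delta=\mathbb E\big[\varphi_t(w)+\tfrac\lambda2\|w-\bar x\|^2\big],\qquad \mathbb EF(w)-F(x_\circ)\le\Delta+\tfrac12\lambda D^2.$$
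Given $w$, the vector
$$\zeta_{B'}=\big[\nabla\ell_{B^*}(w)-\nabla F(w)\big]-\big[\nabla\varphi_{B'}(w)-\nabla F(w)+\nabla F(\bar x)\big]$$
is a difference of independent centered averages. Thus
$$\mathbb E\|\zeta_{B'}\|^2\le\frac{\mathbb E\|\nabla\ell_t(w)\|^2}{Mb}+\frac{2L\Delta}{|B'|}.$$
Fact 1 gives
$$\mathbb E\|\nabla\ell_t(w)\|^2\le2\sigma^2+4L\Delta+2L\lambda D^2.\tag{6}$$
Since $\sigma^2/(Mb)\le\lambda^2D^2$, Lemma 2 applies with $V=6\Delta+(2+2/q)\lambda D^2$. Each repetition therefore replaces $\Delta$ by at most $\Delta/2+O(\lambda D^2)$. Initially $\Delta\le LD^2/2\le N\lambda D^2$, so finally $\Delta=O(\lambda D^2)$.

**(a), class (i).** Replace each loss by its envelope with parameter $L=GU\sqrt b/D$, and set $\sigma=G$. Then $\lambda=G/(qDU\sqrt b)$, and (2) holds.

The preceding argument used the optimality of $x_\circ$ only in (6) and in the initial bound. Now (6) holds because all gradients have norm at most $G$. Initially $\Delta\le G^2/(2\lambda)\le N\lambda D^2$. By Fact 2, smoothing adds at most $G^2/(2L)=O(\lambda D^2)$ to the excess risk.

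**(b).** Take $r=\lceil\log_2M\rceil$, $\rho=1/(4nr)$, $K=rR+1$ and $\theta=1/(2K)$. Blank samples have zero loss. Every $\phi_a$ vanishes at the point with $x_t=e_{v_t}$ in all blocks. This point has squared norm $D^2=JK$.

As in Appendix H, each block is hidden with probability at least $1/2$. By Lemma 5(b), it has $\alpha_K(\hat x)\le0$ with probability at least $1/6$. On that event, Lemma 5(a) gives $\sum_t\operatorname{dist}(\hat x,X_t)\ge1/(2\sqrt2)$. Hence
$$\sum_a\phi_a^2(\hat x)\ge\frac1{8K},\qquad\sum_a\phi_a(\hat x)\ge\frac1{\sqrt{8K}}.$$

For class (ii), take $J=1$ and losses $\frac L2\phi_a^2$. Then $\sigma=0$, and the excess risk is at least
$$\frac{\rho L}{96K}=\frac{LD^2}{384\,nrK^2}.$$

For class (i), take $J=n$ and losses $G\phi_a$. The excess risk is at least
$$\frac{n\rho G}{6\sqrt{8K}}=\frac{GD}{24\sqrt8\,rK\sqrt n}.$$

In both cases the dimension used is $O(nK^5\log(2C))$. Substituting $K=O(R\log M)$ completes the proof. ∎
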